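\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Ll}{\mathrm{L}_{\mathrm{loc}}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Em}{\mathscr{E}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of monokinetic relaxation\\ for the Vlasov-Navier-Stokes system on the torus}
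\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han-Kwan, Moussa and Moyano proved that weak solutions of the Vlasov-Navier-Stokes system on $\T^3\times\R^3$ with small modulated energy become monokinetic at an exponential rate, with a bounded limit density. We give a short proof that uses no regularity theory for the Navier-Stokes equations, and so does not need their $\Hs^{1/2}$ assumption. It rests on the fact that the density stays bounded once the oscillation of the fluid velocity is controlled at the single scale $e^{-t}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Vlasov-Navier-Stokes system, for $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$:
\begin{align}
\label{eq:vlasov}\partial_t f+v\cdot\nabla_x f+\dv_v[f(u-v)]&=0,\\
\label{eq:ns}\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p&=F,\\
\label{eq:div}\dv u&=0,
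\end{align}
with
\[
\rho_f:=\int_{\R^3}f\,\dd v,\qquad j_f:=\int_{\R^3}vf\,\dd v,\qquad F:=j_f-\rho_fu .
\]
It models a spray of particles, with distribution function $f$, in a viscous fluid of velocity $u$. The particles act on the fluid through the Brinkman force $F$. Global weak solutions were constructed in \cite{BDGM}.

Friction should drive the particles and the fluid to a common constant velocity. Choi and Kwon \cite{CK} showed this under the a priori assumption that $\rho_f$ is bounded in $\Ld^{3/2}(\T^3)$, uniformly in time. Han-Kwan, Moussa and Moyano \cite{HMM} removed the assumption for small data. They bound $\rho_f$ by a change of variables in velocity, in the spirit of \cite{BD}, which requires $\nabla u$ to be small in $\Ld^1_t\Ld^\infty_x$. Most of their work goes into this Lipschitz estimate. It takes a Fujita-Kato estimate, weak-strong uniqueness, an $\Hs^1$ estimate, and repeated use of maximal parabolic regularity and interpolation.

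The strategy was carried over to the whole space in \cite{HK}. Li, Shou and Zhang \cite{LSZ} and Danchin \cite{Dan} in the whole space, and Danchin and Shou \cite{DS} on $\T^2$, reach the Lipschitz estimate through a hierarchy of higher order energy functionals instead. Baradat, Ertzbischoff and Han-Kwan \cite{BEH} treat $\T^3$ by a multiphasic formulation, for data with Sobolev regularity in $x$. To our knowledge, all existing proofs go through a Lipschitz bound on $u$.

We show that this bound can be dispensed with. Two elementary arguments take its place: a comparison of two characteristics (Lemma~\ref{lem:density}) and a summation over the Fourier modes of $u$ (Proposition~\ref{prop:fourier}). Both apply directly to weak solutions, from time $0$ on.

\subsection{Weak solutions}

We write $\|\cdot\|_p$ for Lebesgue norms, $\langle h\rangle:=\int_{\T^3}h\,\dd x$, and $\iint$ for the integral over $\T^3\times\R^3$. For $k,q\geq0$,
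\[
m_kf:=\int_{\R^3}|v|^kf\,\dd v,\qquad M_kf:=\iint|v|^kf,\qquad N_q(f):=\|(1+|v|^q)f\|_\infty .
\]
The constant in $\lesssim$ is universal unless stated otherwise. The energy and the dissipation are
\[
\E:=\frac12\|u\|_2^2+\frac12M_2f,\qquad \D:=\|\nabla u\|_2^2+\iint f|u-v|^2 .
\]

\begin{defi}
The pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in\Ld^2(\T^3)$ is divergence free, $0\leq f_0\in\Ld^1\cap\Ld^\infty(\T^3\times\R^3)$ and $M_2f_0<\infty$. Its \emph{mass} is $\mu:=\iint f_0$.
\end{defi}

\begin{defi}
A \emph{weak solution} with admissible data $(u_0,f_0)$ is a pair
\[
u\in\Ll^\infty(\R_+;\Ld^2)\cap\Ll^2(\R_+;\Hs^1),\qquad 0\leq f\in\Ll^\infty(\R_+;\Ld^1\cap\Ld^\infty)
\]
that solves \eqref{eq:vlasov}--\eqref{eq:div} with these data in the sense of distributions and satisfies
\begin{equation}\label{ineq:energy}
\E(t)+\int_s^t\D\,\dd\sigma\leq\E(s)
\end{equation}
for $s=0$ and almost every $s>0$, and for almost every $t\geq s$.
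\end{defi}

This class contains the weak solutions of \cite{HMM}. We always use the representatives of $u$ and $f$ that are weakly continuous in time. The Wasserstein distance between two measures of equal mass and finite first moment is given by the Kantorovich formula
\[
\W_1(\nu,\nu')=\sup\Big\{\int\phi\,\dd(\nu-\nu')\ :\ \phi\text{ smooth},\ \|\nabla\phi\|_\infty\leq1\Big\}.
\]

\subsection{The modulated energy}

Conservation of mass and momentum leaves only one candidate for the limit velocity.

\begin{defi}
The \emph{limit velocity} and the \emph{modulated energy} are
\[
\U:=\frac{\langle u_0+j_{f_0}\rangle}{1+\mu},\qquad
\Em(t):=\frac12\|u(t)-\U\|_2^2+\frac12\iint f(t)|v-\U|^2 .
\]
\end{defi}

This is the functional of Choi and Kwon \cite{CK}. For $\mu=1$ we have $2\U=\langle u\rangle+\langle j_f\rangle$ at all times (Section~\ref{sec:cons}), and expanding the squares gives the expression used in \cite{HMM}:
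\[
\Em=\frac12\iint f|v-\langle j_f\rangle|^2+\frac12\|u-\langle u\rangle\|_2^2+\frac14|\langle j_f\rangle-\langle u\rangle|^2 .
\]

\subsection{Heuristics for the bound on the density}

Along characteristics $f$ grows like $e^{3t}$. To bound $\rho_f(t,x)$, we must therefore show that the velocities found at $(t,x)$ lie within $O(e^{-t})$ of each other. When $u$ is constant, two particles that meet at time $t$ were at distance $O(e^{-s})$ at each earlier time $s$. So the relevant quantity is the oscillation of $u(s)$ at scale $e^{-s}$, and we need it to decay slightly faster than $e^{-s}$.

Suppose that $\Em$ decays slightly faster than $e^{-s}$. The convection term is quadratic, so its contribution to $u$ has the size of $\Em$. It is small enough as it stands, and its smoothness does not matter. The force $F$ has size $\sqrt{\Em}$ in $\Ld^2$. Its contribution to $u$ gains two derivatives and is thus roughly $\frac12$-H\"older, with oscillation $e^{-s/2}\sqrt{\Em}$ at scale $e^{-s}$. This is also small enough.

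\section{Main results}

\begin{thm}\label{thm:main}
For each $q>3$ there is $c_q>0$ with the following property. Let $(u_0,f_0)$ be admissible, with $N_q(f_0)<\infty$ and $M_\alpha f_0<\infty$ for some $\alpha>3$. Assume that
\begin{equation}\label{hyp:main}
(1+N_q(f_0))^{3/2}\,\Em(0)\leq c_q .
\end{equation}
Then every weak solution has a profile $\rho^\infty\in\Ld^\infty(\T^3)$ such that, for all $t\geq0$,
\begin{equation}\label{eq:main}
\|u(t)-\U\|_2+\W_1\big(f(t),\rho^\infty(x-t\U)\otimes\delta_{\U}\big)\leq6\sqrt{\Em(0)}\,e^{-t/2}.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{HMM}. That theorem gives \eqref{eq:main}, with unspecified constants in place of $6$ and $\frac12$, when $\mu=1$, $q>4$, $u_0$ is small in $\dot\Hs^{1/2}$ and
\begin{equation}\label{hyp:HMM}
\varphi\big(N_q(f_0)+M_\alpha f_0+\E(0)+\|u_0\|_{\Hs^{1/2}}+1\big)\,\Em(0)<\min\big(1,C_\star^{-2}-\|u_0\|_{\dot\Hs^{1/2}}^2\big),
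\end{equation}
for some $C_\star>0$ and some nondecreasing onto $\varphi:\R_+\to\R_+$. Since $N_4\leq2N_q$ for $q>4$, we may take $\varphi(z)=(2z)^{3/2}/c_4$ and any $C_\star$.
\end{rem}

\begin{rem}
We leave the mass free for the following reason. Lemma~\ref{lem:interp}, applied to $f_0(x,v+\U)$, gives
\begin{equation}\label{ineq:mass}
\mu\leq\|\rho_{f_0}\|_{5/3}\lesssim\|f_0\|_\infty^{2/5}\,\Em(0)^{3/5}.
\end{equation}
Thus a modulated energy that is small in terms of $N_q(f_0)$ forces a small mass. For $\mu=1$, no data satisfy \eqref{hyp:HMM} once $\varphi(z)\geq Cz$ with $C$ large, and the same goes for \eqref{hyp:main}. The substance of the theorem of \cite{HMM} therefore lies in its version without the normalization $\mu=1$, which \cite[Remark 1.1]{HMM} describes as inessential. That is the version proved here, and the proof uses \eqref{ineq:mass}.
\end{rem}

We derive Theorem~\ref{thm:main} from a more flexible statement, which does cover data of unit mass. For Theorem~\ref{thm:main} alone, one may take $\theta=1$ throughout.

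\begin{thm}\label{thm:real}
There is a universal $c\in(0,1)$ with the following property. Let $(u_0,f_0)$ be admissible, with $M_\alpha f_0<\infty$ for some $\alpha>3$ and $f_0(x,v)\leq g(|v|)$ for some nonincreasing $g:\R_+\to\R_+$. Let $\theta\in(0,1]$ and assume that
\[
R:=27\int_{\R^3}g\big((|v|-\theta)_+\big)\,\dd v
\]
is finite and satisfies
\begin{gather}
\label{hyp:small}(1+R)\,\Em(0)\leq c\,\theta,\\
\label{hyp:dilute}\mu^2R\leq c\quad\text{or}\quad R\leq30 .
\end{gather}
Then every weak solution satisfies, for all $t\geq0$,
\begin{equation}\label{eq:real}
\|\rho_f(t)\|_\infty\leq R,\qquad\Em(t)\leq\Em(0)\,e^{-t}.
\end{equation}
\end{thm}

\begin{rem}
For an example with $\mu=1$, take $f_0=\frac{3}{4\pi\varepsilon^3}\mathbf 1_{|v|\leq\varepsilon}$, any divergence free $u_0$ with $\|u_0\|_2\leq\varepsilon$, and $\theta=\varepsilon/100$. Then $R=27\cdot1.01^3<30$ and $\Em(0)\leq\varepsilon^2$, so the hypotheses hold for small $\varepsilon$. Proposition~\ref{prop:profile} then gives convergence to a monokinetic profile.
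\end{rem}

\begin{rem}
The physical constants are normalized as in \cite{HMM}. The proof uses that, with this normalization, the viscous decay rate $4\pi^2$ exceeds the friction rate $1$.
\end{rem}

\subsection{Outline of the proof and plan of the paper}

Write $u(t,x)=\sum_{\xi\in2\pi\Z^3}\hat u_\xi(t)e^{i\xi\cdot x}$. The proof follows a single quantity,
\begin{equation}\label{def:Lambda}
\Lambda(t):=\sum_{\xi\neq0}\min\big(|\xi|,K(t)\big)\,|\hat u_\xi(t)|,\qquad K(t):=\frac{e^t}{\theta}.
\end{equation}
It acts as a Lipschitz constant for $u(t)$ at distances larger than $\theta e^{-t}$. There are three steps.
\begin{itemize}
\item If $\rho_f\leq R$, then $\Em$ decays faster than $e^{-t}$ (Section~\ref{sec:energy}).
\item If $\int_0^T\Lambda\leq\frac13$, then $\rho_f\leq R$ up to time $T$ (Section~\ref{sec:density}).
\item The integral $\int_0^T\Lambda$ is finite, and is bounded in terms of $\|F\|_2$ and $\|u\|_{\Hs^1}$ (Section~\ref{sec:fluid}).
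\end{itemize}
Section~\ref{sec:bootstrap} closes the loop. Section~\ref{sec:further} is not needed for the theorems; it recovers afterwards the Lipschitz bound of \cite[Theorem 2.2]{HMM}. Two classical inequalities are proved in the Appendix.

Several ingredients are borrowed. The continuity argument linking density, decay and fluid velocity is the scheme of \cite{HMM}. Lemma~\ref{lem:decay} is the argument of \cite{CK} with explicit constants. Proposition~\ref{prop:profile} is the argument of Jabin \cite{Jab}, as used in \cite{HMM}. Lemma~\ref{lem:local} is a shortened form of the moment argument in \cite[Proposition 5.1]{HMM}. Comparing two characteristics that end at the same point is a familiar device in small data Vlasov theory, see \cite{GS}. Treating the high frequencies of $u$ as an error in the characteristics appears in the uniqueness proof of \cite{HMMM}. Finally, Proposition~\ref{prop:fourier} is a weighted relative of the $\Ld^1_t\Ld^\infty_x$ estimate for Leray solutions due to Tartar and to Foias, Guillop\'e and Temam \cite{FGT}, and we prove it by summing Fourier modes as in \cite{LL}. What we believe is new is the use of $\Lambda$, which is strong enough to bound the density and weak enough to be controlled by the energy inequality.

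\section{Conservation laws, conditional decay and consequences}\label{sec:energy}

\subsection{Conservation laws and choice of frame}\label{sec:cons}

If $\psi(x,v)$ is smooth and $|\nabla_{x,v}\psi|\leq C(1+|v|)$, then for $0\leq s\leq t$
\begin{equation}\label{eq:test}
\iint f(t)\psi-\iint f(s)\psi=\int_s^t\!\!\iint f\,\big(v\cdot\nabla_x\psi+(u-v)\cdot\nabla_v\psi\big)\,\dd\sigma .
\end{equation}
This follows from \eqref{eq:vlasov} by a cut-off in $v$ and dominated convergence, because $f(1+|v|^2+|u-v|^2)$ is integrable over bounded time intervals. With $\psi=1$ we get $\iint f=\mu$. With $\psi=v$ we get $\frac{\dd}{\dd t}\langle j_f\rangle=-\langle F\rangle$, while \eqref{eq:ns} gives $\frac{\dd}{\dd t}\langle u\rangle=\langle F\rangle$. Hence
\[
\langle u+j_f\rangle=(1+\mu)\U,\qquad \Em=\E-\tfrac12(1+\mu)|\U|^2 .
\]
It follows that $\big(u(t,x+t\U)-\U,\ f(t,x+t\U,v+\U)\big)$ is again a weak solution, with energy $\Em$, dissipation $\D$ and limit velocity $0$. Its initial moment of order $\alpha$ is still finite, and all our conclusions are invariant under this change of frame.

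\emph{We therefore assume from now on that $\U=0$, so that $\Em=\E$.} The only cost is that the pointwise bound of Theorem~\ref{thm:real} now reads $f_0(x,v)\leq g(|v-v_0|)$ for some $v_0\in\R^3$.

\subsection{Conditional decay}

\begin{lem}\label{lem:decay}
Assume \eqref{hyp:dilute} with $c$ small enough. If $\rho_f\leq R$ on $[0,T]\times\T^3$, then $\Em\leq\frac9{10}\D$ almost everywhere on $(0,T)$, and
\begin{equation}\label{ineq:decay}
e^{11t/10}\Em(t)+\frac1{100}\int_0^te^{11s/10}\D(s)\,\dd s\leq\Em(0),\qquad0\leq t\leq T.
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde u:=u-\langle u\rangle$. As $4\pi^2>39$, we have $\|\tilde u\|_2^2\leq\frac1{39}\|\nabla u\|_2^2$. Moreover
\[
\int_{\T^3}\rho_f|\tilde u|^2\,\dd x\leq\tfrac{30}{39}\|\nabla u\|_2^2 .
\]
This is clear if $R\leq30$. If $\mu^2R\leq c$, it holds because the left-hand side is at most $\|\rho_f\|_{3/2}\|\tilde u\|_6^2\lesssim(\mu^2R)^{1/3}\|\nabla u\|_2^2$.

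Since $\langle u+j_f\rangle=0$, we have $\|\tilde u\|_2^2+\iint f|v-\langle u\rangle|^2=2\Em+(1+\mu)|\langle u\rangle|^2$. Young's inequality gives $|v-\langle u\rangle|^2\leq\frac95|v-u|^2+\frac94|\tilde u|^2$, so
\[
2\Em\leq\frac95\iint f|v-u|^2+\Big(\frac1{39}+\frac94\cdot\frac{30}{39}\Big)\|\nabla u\|_2^2\leq\frac95\D .
\]
By \eqref{ineq:energy}, $\Em\leq\Em(0)$ and $\Em'\leq-\D$ in the sense of distributions. Therefore $(e^{11t/10}\Em)'\leq-\frac1{100}e^{11t/10}\D$ on $(0,T)$. This gives \eqref{ineq:decay} for almost every $t$, and then for every $t$ by weak lower semicontinuity.
\end{proof}

\subsection{The asymptotic profile: from Theorem~\ref{thm:real} to Theorem~\ref{thm:main}}

\begin{propo}\label{prop:profile}
If \eqref{eq:real} holds for all $t\geq0$, then \eqref{eq:main} holds for some $\rho^\infty$ with $0\leq\rho^\infty\leq R$, with $\sqrt2(1+3\sqrt\mu)$ in place of $6$.
\end{propo}

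\begin{proof}
Let $\rho^\infty$ be the weak-$\star$ limit in $\Ld^\infty(\T^3)$ of $\rho_f(t_n)$, for some sequence $t_n\to\infty$. It has mass $\mu$. Let $\phi$ be smooth with $\|\nabla_{x,v}\phi\|_\infty\leq1$, and put $\psi(x):=\phi(x,0)$. We use $|\phi-\psi|\leq|v|$, then \eqref{eq:test}, then $M_1f\leq\sqrt{2\mu\Em}$. For $t_n\geq t$ this gives
\[
\Big|\iint f(t)\phi-\int_{\T^3}\rho_f(t_n)\psi\,\dd x\Big|\leq M_1f(t)+\int_t^\infty M_1f(s)\,\dd s\leq3\sqrt{2\mu\Em(0)}\,e^{-t/2}.
\]
Letting $n\to\infty$ gives the same bound for $\W_1(f(t),\rho^\infty\otimes\delta_0)$. It remains to add $\|u(t)\|_2\leq\sqrt{2\Em(0)}\,e^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:real}]
Let $N:=N_q(f_0)$, computed in the original frame. Take $\theta=1$ and $g(r)=N/(1+r^q)$. Since $q>3$, we have $R=C_qN$ with $C_q$ finite. By \eqref{ineq:mass},
\[
\mu^2R\lesssim C_q\big(N^{3/2}\Em(0)\big)^{6/5}.
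\]
So \eqref{hyp:main} with $c_q$ small implies both \eqref{hyp:small} and $\mu^2R\leq c$, and \eqref{eq:real} follows. In particular $\mu\leq R$, whence $\mu^3\leq c<1$. Proposition~\ref{prop:profile} gives \eqref{eq:main}, as $4\sqrt2<6$.
\end{proof}

In the rest of the paper, $(u,f)$ is a weak solution whose data satisfy the hypotheses of Theorem~\ref{thm:real}, written in the frame where $\U=0$.

\section{Characteristics and the uniform bound on the density}\label{sec:density}

\subsection{Approximation by characteristics}\label{sec:approx}

Let $u^n$ be the convolution of $u$ in $x$ with a smooth nonnegative approximate identity. We regard $u^n$ as a periodic field on $\R^3$ and define $(\X,\V)(s;t,x,v)$ by
\[
\dot\X=\V,\qquad\dot\V=u^n(s,\X)-\V,\qquad(\X,\V)|_{s=t}=(x,v).
\]
Fix a representative of $f_0$ that obeys its pointwise bounds everywhere. Then
\begin{equation}\label{eq:fn}
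f^n(t,x,v):=e^{3t}f_0\big(\X(0;t,x,v),\V(0;t,x,v)\big)
\end{equation}
solves \eqref{eq:vlasov} with $u^n$ in place of $u$. It has mass $\mu$ and is bounded by $e^{3t}\|f_0\|_\infty$.

We use the uniqueness theorem of DiPerna and Lions \cite[Theorem II.2]{DPL} in the following form: \emph{for given $u\in\Ld^\infty(0,T;\Ld^2)\cap\Ld^2(0,T;\Hs^1)$ and $f_0$, equation \eqref{eq:vlasov} has at most one distributional solution in $\Ld^\infty(0,T;\Ld^1\cap\Ld^\infty)$.}\footnote{The field $b=(v,u-v)$ lies in $\Ld^1(0,T;\W^{1,1}_{\mathrm{loc}})$ and has divergence $-3$. It meets the growth condition of \cite{DPL}: the quotient $|b|/(1+|v|)$ is bounded where $|v|\geq|u|$, and its integral over the remaining set is $\lesssim\int_0^T\|u\|_3^3\,\dd t<\infty$.} Since $u^n\to u$ in $\Ld^2((0,T)\times\T^3)$, every weak-$\star$ limit point of $(f^n)$ in $\Ld^\infty$ is such a solution. Hence $f^n$ converges weakly-$\star$ to $f$. Consequently, upper bounds on $\rho_{f^n}$ or $M_\alpha f^n$ over $[0,T]$ that are uniform in $n$ also hold for $f$.

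\subsection{Two particles arriving at the same point}

\begin{lem}\label{lem:density}
If $\int_0^T\Lambda\,\dd t\leq\frac13$, then $\|\rho_f(t)\|_\infty\leq R$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
It is enough to bound $\rho_{f^n}$. From $|\hat u^n_\xi|\leq|\hat u_\xi|$ and $|e^{i\xi\cdot x}-e^{i\xi\cdot y}|\leq\min(|\xi||x-y|,2)$ we get
\begin{equation}\label{ineq:osc}
|u^n(s,x)-u^n(s,y)|\leq\Lambda(s)\big(|x-y|+2\theta e^{-s}\big),\qquad x,y\in\R^3 .
\end{equation}
Fix $t\leq T$ and $x$. Let $(\X,\V)$ and $(\X_*,\V_*)$ be the characteristics through $(x,v)$ and $(x,v_*)$ at time $t$, and set
\[
Z(s):=e^s\big(\V(s)-\V_*(s)\big),\qquad A:=\max_{[0,t]}|Z| .
\]
Since $\X(t)=\X_*(t)$, we have $|\X(s)-\X_*(s)|\leq\int_s^tAe^{-\sigma}\,\dd\sigma\leq Ae^{-s}$ for $0\leq s\leq t$. By \eqref{ineq:osc},
\[
|\dot Z(s)|=e^s\,|u^n(s,\X(s))-u^n(s,\X_*(s))|\leq\Lambda(s)(A+2\theta).
\]
Integrating, we find $A\leq|Z(0)|+\frac13(A+2\theta)$, and therefore
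\begin{equation}\label{ineq:two}
e^t|v-v_*|\leq A\leq\tfrac32|\V(0)-\V_*(0)|+\theta .
\end{equation}
Now choose $v_*$, depending on $(n,t,x)$, so that $|\V_*(0)-v_0|\leq\theta+\inf_v|\V(0;t,x,v)-v_0|$. For every $v$ we then have $|\V(0)-\V_*(0)|\leq2|\V(0)-v_0|+\theta$, and \eqref{ineq:two} yields
\[
|\V(0)-v_0|\geq\tfrac13e^t|v-v_*|-\theta .
\]
As $g$ is nonincreasing, \eqref{eq:fn} gives
\[
\rho_{f^n}(t,x)\leq e^{3t}\int_{\R^3}g\Big(\big(\tfrac13e^t|v-v_*|-\theta\big)_+\Big)\,\dd v=R.\qedhere
\]
\end{proof}

\section{Estimates on the fluid velocity and the Brinkman force}\label{sec:fluid}

\subsection{Summing the Fourier modes}

\begin{propo}\label{prop:fourier}
For $\frac32<r\leq2$ and $T>0$, with a constant depending only on $r$,
\begin{equation}\label{ineq:fourier}
\int_0^T\Lambda\,\dd t\lesssim\theta^{-1/2}\|u_0\|_2+\int_0^T\Big(K^{\frac3r-1}\|F\|_r+K\|u\|_{\Hs^1}^2\Big)\,\dd t .
\end{equation}
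\end{propo}

\begin{proof}
Fix $\xi\neq0$. In \eqref{eq:ns}, write $(u\cdot\nabla)u=\dv(u\otimes u)$, take the Fourier coefficient of index $\xi$, and project onto $\xi^\perp$ to remove the pressure. We find that $\hat u_\xi$ is absolutely continuous and, since $|\hat u_{-\zeta}|=|\hat u_\zeta|$, that
\[
\frac{\dd}{\dd t}|\hat u_\xi|+|\xi|^2|\hat u_\xi|\leq|\hat F_\xi|+|\xi|\sum_{\eta-\zeta=\xi}|\hat u_\eta||\hat u_\zeta| .
\]
The weight $w_\xi(t):=\min(|\xi|,K(t))$ satisfies $\dot w_\xi\leq w_\xi\leq\frac12|\xi|^2w_\xi$. Multiplying by $w_\xi/|\xi|^2$ thus gives
\[
\frac{\dd}{\dd t}\Big(\frac{w_\xi}{|\xi|^2}|\hat u_\xi|\Big)+\frac12w_\xi|\hat u_\xi|\leq\frac{w_\xi}{|\xi|^2}|\hat F_\xi|+\frac{K}{|\xi|}\sum_{\eta-\zeta=\xi}|\hat u_\eta||\hat u_\zeta| .
\]
We integrate over $(0,T)$, discard the term at time $T$, and sum over $\xi$. All terms being nonnegative,
\[
\frac12\int_0^T\Lambda\,\dd t\leq\sum_{\xi\neq0}\frac{w_\xi(0)}{|\xi|^2}|\hat u_\xi(0)|+\int_0^T\bigg(\sum_{\xi\neq0}\frac{w_\xi}{|\xi|^2}|\hat F_\xi|+K\sum_{\eta\neq\zeta}\frac{|\hat u_\eta||\hat u_\zeta|}{|\eta-\zeta|}\bigg)\dd t .
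\]
The last sum is $\lesssim\|u\|_{\Hs^1}^2$ by Hardy's inequality (Lemma~\ref{lem:hardy}). For the other two, since $r<3<2r$,
\[
\sum_{\xi\neq0}\Big(\frac{w_\xi}{|\xi|^2}\Big)^r=\sum_{0<|\xi|\leq K}|\xi|^{-r}+K^r\sum_{|\xi|>K}|\xi|^{-2r}\lesssim K^{3-r}.
\]
By the H\"older and Hausdorff-Young inequalities, $\sum_{\xi\neq0}w_\xi|\xi|^{-2}|\hat h_\xi|\lesssim K^{\frac3r-1}\|h\|_r$ for any $h$. We apply this to $h=F(t)$, and to $h=u_0$ with the exponent $2$ and $K(0)=1/\theta$.
\end{proof}

\subsection{Local integrability}

The continuity argument requires $\int_0^T\Lambda$ to be finite to begin with. This is the only use of the assumption on $M_\alpha f_0$ in the proof of the theorems.

\begin{lem}\label{lem:local}
For every $T>0$ we have $\int_0^T\Lambda\,\dd t<\infty$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:fourier}, it suffices to show that $F\in\Ld^1(0,T;\Ld^r)$ for some $r>\frac32$. In this proof constants may depend on $T$ and on the solution. Lowering $\alpha$, we assume $3<\alpha\leq4$. Since $f$ is bounded up to time $T$, Lemma~\ref{lem:interp} with $\ell=0,1$ and H\"older's inequality show that, for $k\geq1$,
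\begin{equation}\label{eq:implication}
M_kf\in\Ld^\infty(0,T)\ \text{ and }\ u\in\Ld^1(0,T;\Ld^{k+3})\quad\Longrightarrow\quad F\in\Ld^1\big(0,T;\Ld^{\frac{k+3}4}\big).
\end{equation}
By \eqref{ineq:energy} and the embedding $\Hs^1\subset\Ld^6$, this applies with $k=2$. Also $\|(u\cdot\nabla)u\|_{3/2}\lesssim\|u\|_{\Hs^1}^2$. Hence $F-(u\cdot\nabla)u\in\Ld^1(0,T;\Ld^{5/4})$. The Leray projector is bounded on $\Ld^{5/4}$, and for $t\leq T$ the operator $e^{t\Delta}:\Ld^{5/4}\to\Ld^7$ has norm $\lesssim t^{-\frac32(\frac45-\frac17)}=t^{-69/70}$, which is integrable. Duhamel's formula thus gives $u\in\Ld^1(0,T;\Ld^7)\subset\Ld^1(0,T;\Ld^{\alpha+3})$.

The moment $M_\alpha f^n$ is finite because $u^n$ is bounded. By Lemma~\ref{lem:interp} it satisfies
\[
\frac{\dd}{\dd t}M_\alpha f^n\leq\alpha\int_{\T^3}|u^n|\,m_{\alpha-1}f^n\,\dd x\lesssim\|u\|_{\alpha+3}\,(M_\alpha f^n)^{\frac{\alpha+2}{\alpha+3}},
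\]
uniformly in $n$. So $M_\alpha f^n$ is bounded on $[0,T]$ uniformly in $n$, and $M_\alpha f$ is bounded too. Now \eqref{eq:implication} applies with $k=\alpha$, and $\frac{\alpha+3}4>\frac32$.
\end{proof}

\section{Exponential decay: proof of Theorem~\ref{thm:real}}\label{sec:bootstrap}

By Lemma~\ref{lem:local}, the function $T\mapsto\int_0^T\Lambda\,\dd t$ is continuous on $\R_+$, and it vanishes at $0$. Suppose that it equals $\frac13$ at some time $T$. Then $\rho_f\leq R$ on $[0,T]$ by Lemma~\ref{lem:density}, so Lemma~\ref{lem:decay} applies. The Cauchy-Schwarz inequality gives $|F|^2\leq\rho_f\int f|v-u|^2\,\dd v$. Hence, almost everywhere on $(0,T)$,
\begin{equation}\label{ineq:FD}
\|F\|_2^2\leq R\,\D,\qquad\|u\|_{\Hs^1}^2\leq2\Em+\D\leq3\D .
\end{equation}
By \eqref{ineq:decay} we have $\int_0^Te^t\D\,\dd t\lesssim\Em(0)$ and
\[
\int_0^Te^{t/2}\sqrt{\D}\,\dd t\leq\Big(\int_0^\infty e^{-t/10}\,\dd t\Big)^{1/2}\Big(\int_0^Te^{11t/10}\D\,\dd t\Big)^{1/2}\lesssim\sqrt{\Em(0)} .
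\]
We insert these bounds in \eqref{ineq:fourier} with $r=2$ and use \eqref{hyp:small}:
\[
\frac13=\int_0^T\Lambda\,\dd t\lesssim\sqrt{\frac{\Em(0)}\theta}+\sqrt{\frac{R\,\Em(0)}\theta}+\frac{\Em(0)}\theta\leq3\sqrt c .
\]
The implicit constant is universal, so this is false if $c$ is small enough. Therefore $\int_0^T\Lambda\,\dd t<\frac13$ for all $T$, and Lemmas~\ref{lem:density} and~\ref{lem:decay} give \eqref{eq:real}. This proves Theorem~\ref{thm:real}, and with it Theorem~\ref{thm:main}.\qed

\section{Further description of the fluid velocity}\label{sec:further}

The intermediate result \cite[Theorem 2.2]{HMM} consists of the exponential decay of $\Em$, a uniform bound on $\rho_f$, and a Lipschitz estimate for $u$. We did not need the last of these. For completeness, we show that it follows from the first two and the classical Navier-Stokes theory.

\begin{propo}
Under the hypotheses of Theorem~\ref{thm:real}, with $c$ small enough,
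\[
\int_1^\infty\|\nabla u\|_\infty\,\dd t\leq C\,\Em(0)^\gamma .
\]
Here $\gamma>0$ depends only on $\alpha$, and $C$ only on $\alpha$ and on upper bounds for $R$ and $\iint f_0|v-\U|^\alpha$.
\end{propo}

\begin{proof}
We use local existence of strong solutions and weak-strong uniqueness \cite{Ser,Tem} in the following form. \emph{Let $F\in\Ll^2(\R_+;\Ld^2)$, and let $u$ be a weak solution of \eqref{eq:ns}--\eqref{eq:div} that satisfies the Navier-Stokes energy inequality from a time $s$ at which $u(s)\in\Hs^1$. Then $u\in\mathscr C^0([s,T^*);\Hs^1)\cap\Ll^2([s,T^*);\Hs^2)$ for some $T^*>s$, and either $T^*=\infty$ or $\|u\|_{\Hs^1}$ is unbounded near $T^*$.}

The estimates \eqref{ineq:decay} and \eqref{ineq:FD} now hold on $\R_+$. Subtracting \eqref{eq:test} with $\psi=|v|^2/2$ from \eqref{ineq:energy} gives the Navier-Stokes energy inequality from almost every $s$. We pick such an $s\in(0,1)$ with $\D(s)\leq\Em(0)$. On $(s,T^*)$ we test \eqref{eq:ns} against $-\Delta u$. The mean $\langle u\rangle$ does not contribute to the convection term and $\|u-\langle u\rangle\|_\infty\lesssim\|\Delta u\|_2$, so for a universal $C_0$
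\[
\frac{\dd}{\dd t}\|\nabla u\|_2^2+\|\Delta u\|_2^2\leq\|F\|_2^2+C_0\|\nabla u\|_2\|\Delta u\|_2^2 .
\]
Since $\|\nabla u(s)\|_2^2+\int_0^\infty\|F\|_2^2\,\dd t\leq(1+R)\Em(0)\leq c$, continuity shows that $C_0\|\nabla u\|_2$ stays below $\frac12$. Hence $T^*=\infty$ and
\[
\|u(1)\|_{\Hs^1}^2+\int_1^\infty\|u\|_{\Hs^2}^2\,\dd t\lesssim(1+R)\Em(0).
\]

Fix $3<p<\min(\alpha,6)$. The Leray projector is bounded on $\Ld^p$, and $\nabla e^{t\Delta}:\Ld^p\to\Ld^\infty$ has norm at most $C_p\,t^{-\frac12-\frac3{2p}}e^{-t}$, which is integrable on $\R_+$. By Duhamel's formula and Sobolev embedding,
\[
\int_1^\infty\|\nabla u\|_\infty\,\dd t\leq C_p'\Big(\|u(1)\|_{\Hs^1}+\int_1^\infty\big(\|u\|_{\Hs^2}^2+R\|u\|_{\Hs^1}+\|j_f\|_p\big)\,\dd t\Big).
\]
All terms but the last are at most $C\sqrt{\Em(0)}$. For the last one, H\"older's inequality gives
\[
\|j_f\|_p^p\leq R^{p-1}M_pf\leq R^{p-1}(2\Em)^{\frac{\alpha-p}{\alpha-2}}(M_\alpha f)^{\frac{p-2}{\alpha-2}}.
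\]
Along characteristics $|\V(t)|\leq|\V(0)|+\int_0^\infty\|u\|_\infty\,\dd\sigma$, and this integral is $\lesssim1$ because $\|u\|_\infty\leq|\langle u\rangle|+\Lambda$. As $\mu\leq R$, it follows that $M_\alpha f\leq C$ for all times. The decay of $\Em$ then concludes the proof.
\end{proof}

\section{Appendix}

\subsection{Interpolation of moments}

\begin{lem}\label{lem:interp}
For $0\leq\ell\leq k$ and $0\leq h\in\Ld^\infty(\T^3\times\R^3)$,
\[
\|m_\ell h\|_{\frac{k+3}{\ell+3}}\lesssim\|h\|_\infty^{\frac{k-\ell}{k+3}}(M_kh)^{\frac{\ell+3}{k+3}}.
\]
\end{lem}

\begin{proof}
Splitting the integral at $|v|=a$ gives $m_\ell h\lesssim\|h\|_\infty a^{\ell+3}+a^{\ell-k}m_kh$. Choose $a^{k+3}=m_kh/\|h\|_\infty$, raise to the power $\frac{k+3}{\ell+3}$, and integrate in $x$.
\end{proof}

\subsection{Hardy's inequality in Fourier variables}

\begin{lem}\label{lem:hardy}
For nonnegative numbers $(a_\eta)_{\eta\in2\pi\Z^3}$,
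\[
\sum_{\eta\neq\zeta}\frac{a_\eta a_\zeta}{|\eta-\zeta|}\lesssim\sum_\eta(1+|\eta|)^2a_\eta^2 .
\]
\end{lem}

\begin{proof}
We use Schur's test with $p_\eta:=(1+|\eta|)^{5/2}$. Since $2a_\eta a_\zeta\leq a_\eta^2p_\eta/p_\zeta+a_\zeta^2p_\zeta/p_\eta$, the left-hand side is at most
\[
\sum_\eta a_\eta^2\,p_\eta\sum_{\zeta\neq\eta}\frac1{p_\zeta|\eta-\zeta|}.
\]
It remains to show that the inner sum is $\lesssim n^{-1/2}$, where $n:=1+|\eta|$. The terms with $|\eta-\zeta|\leq n/2$ have $1+|\zeta|\geq n/2$, and contribute $\lesssim n^{-5/2}n^2$. The other terms have $|\eta-\zeta|\gtrsim n+|\zeta|$, and contribute
\[
\lesssim\frac1n\sum_{|\zeta|\leq n}(1+|\zeta|)^{-5/2}+\sum_{|\zeta|>n}|\zeta|^{-7/2}\lesssim n^{-1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} A.~Baradat, L.~Ertzbischoff and D.~Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, 2026.

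\bibitem{BD} C.~Bardos and P.~Degond. Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 2:101--118, 1985.

\bibitem{BDGM} L.~Boudin, L.~Desvillettes, C.~Grandmont and A.~Moussa. Global existence of solutions for the coupled Vlasov and Navier-Stokes equations. \emph{Differential Integral Equations}, 22:1247--1271, 2009.

\bibitem{CK} Y.-P.~Choi and B.~Kwon. Global well-posedness and large-time behavior for the inhomogeneous Vlasov-Navier-Stokes equations. \emph{Nonlinearity}, 28:3309--3336, 2015.

\bibitem{Dan} R.~Danchin. Fujita-Kato solutions and optimal time decay for the Vlasov-Navier-Stokes system in the whole space. arXiv:2405.09937, 2024.

\bibitem{DS} R.~Danchin and L.-Y.~Shou. Large-time asymptotics of periodic two-dimensional Vlasov-Navier-Stokes flows. arXiv:2504.11288, 2025.

\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

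\bibitem{FGT} C.~Foias, C.~Guillop\'e and R.~Temam. New a priori estimates for Navier-Stokes equations in dimension 3. \emph{Comm. Partial Differential Equations}, 6:329--359, 1981.

\bibitem{GS} R.~T.~Glassey and W.~A.~Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.}, 113:191--208, 1987.

\bibitem{HK} D.~Han-Kwan. Large-time behavior of small-data solutions to the Vlasov-Navier-Stokes system on the whole space. \emph{Probab. Math. Phys.}, 3:35--67, 2022.

\bibitem{HMMM} D.~Han-Kwan, \'E.~Miot, A.~Moussa and I.~Moyano. On uniqueness for the three-dimensional Vlasov-Navier-Stokes system. arXiv:2511.10099, 2025.

\bibitem{HMM} D.~Han-Kwan, A.~Moussa and I.~Moyano. Large time behavior of the Vlasov-Navier-Stokes system on the torus. \emph{Arch. Ration. Mech. Anal.}, 236:1273--1323, 2020. arXiv:1902.03864.

\bibitem{Jab} P.-E.~Jabin. Large time concentrations for solutions to kinetic equations with energy dissipation. \emph{Comm. Partial Differential Equations}, 25:541--557, 2000.

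\bibitem{LL} Z.~Lei and F.~Lin. Global mild solutions of Navier-Stokes equations. \emph{Comm. Pure Appl. Math.}, 64:1297--1304, 2011.

\bibitem{LSZ} H.-L.~Li, L.-Y.~Shou and Y.~Zhang. Exponential stability of the inhomogeneous Navier-Stokes-Vlasov system in vacuum. arXiv:2311.06765, 2023.

\bibitem{Ser} J.~Serrin. The initial value problem for the Navier-Stokes equations. In \emph{Nonlinear Problems}, pages 69--98. Univ. of Wisconsin Press, 1963.

\bibitem{Tem} R.~Temam. \emph{Navier-Stokes Equations and Nonlinear Functional Analysis}. SIAM, second edition, 1995.

\end{thebibliography}
\end{document}
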